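\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\ZFCm}{\ZFC^-}
\newcommand{\ZFCj}{\ZFC^-_j}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Reinhardt embeddings without power set]{What is the strength of a Reinhardt embedding without power set?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial elementary embedding $j:V\to V$ is consistent, relative to large cardinals, with the theory $\ZFCm$, that is, \ZFC\ with collection but without power set. It can exist even when $P(\omega)$ is a proper class, so that the von Neumann hierarchy is unavailable for measuring its strength. We show that it nevertheless has the strength of the rank-into-rank axioms. The theory $\ZFCm$ with the reflection principle and such an embedding is equiconsistent with \ZFC\ together with the assertions, one for each $n$, that there is a nontrivial $\Sigma^1_n$-elementary embedding of some $V_\lambda$ into itself. Without the reflection principle, there is still an inner model of $\ZFC+{\rm I}2$. The method also shows that a model of $\ZFCm$ with a supercompact cardinal is a directed union of set-forcing extensions of an inner model of \ZFC\ in which that cardinal is supercompact.
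\end{abstract}

\maketitle

\section{Introduction}

Elementary embeddings are often studied in models that lack the power set axiom. Gitman, Hamkins and Johnstone \cite{GHJ} showed that the axioms for such models must be chosen with care: if power set is simply deleted and replacement retained, then the \L o\'s theorem can fail and $\omega_1$ can be singular. They recommend the theory $\ZFCm$, consisting of extensionality, foundation, pairing, union, infinity, separation, collection and the well-ordering principle. In this theory the basic machinery of embeddings works. One would then like to know what the large cardinal axioms themselves amount to there. How much of their strength comes from the embedding, and how much from the power sets on which it acts?

The extreme case is Reinhardt's axiom. Let $\ZFCj$ be the theory in the language $\{\in,j\}$ consisting of $\ZFCm$, with $j$ allowed in the separation and collection schemes, and the assertions that $j:V\to V$ is elementary for $\in$-formulas and is not the identity. Write $\kappa$ for the critical point, $\kappa_n=j^n(\kappa)$ for the critical sequence and $\lambda$ for its supremum. Kunen's theorem \cite{Kunen} says that $\ZFCj$ refutes the power set axiom. The theory itself was studied by Matthews \cite{Matthews}. It holds in $H_{\lambda^+}$ under the axiom I1, which asserts that there is a nontrivial elementary embedding of $V_{\lambda+1}$ into itself. Conversely, if $V_\kappa$ is a set, then so is $V_\lambda$, and the universe resembles this example. Matthews proved that in this case $j$ cannot be cofinal, and he asked whether $V_\kappa$ must be a set. Gitman and Matthews \cite{GM} answered that it need not be. Using a construction of Zarach \cite{Zarach}, they produced a model of $\ZFCj$ in which $P(\omega)$ is a proper class.

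Their example removes the evident source of strength in $\ZFCj$, since there is then no $V_\lambda$ to be embedded into itself. We are not aware of an earlier lower bound near the rank-into-rank axioms that does not assume $V_\kappa$ to be a set. In this article we show that the strength is there regardless.

If $\gamma$ is a limit ordinal and $k:V_\gamma\to V_\gamma$ is elementary, let $k^+(X)=\bigcup_{\alpha<\gamma}k(X\cap V_\alpha)$ for $X\of V_\gamma$. For $n\geq1$, the axiom $E_n$ asserts that there is such a $k$, other than the identity, for which $X$ and $k^+(X)$ always satisfy the same $\Sigma^1_n$ formulas over $V_\gamma$. The axiom $E_1$ is equivalent to I2, and I1 says that a single $k$ works for every $n$. The axioms $E_1,E_3,E_5,\ldots$ increase strictly in strength \cite{Laver97}. We shall prove the following.
\begin{enumerate}
\item The theory $\ZFCj$ with the reflection principle is equiconsistent with $\ZFC+\{E_n\mid n\geq1\}$. Its strength is unchanged if one adds that $V_\lambda$ is a set (theorem~\ref{T.exact}).
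\item The theory $\ZFCj$ alone proves that there is an inner model of $\ZFC+{\rm I}2$ (theorem~\ref{T.I2}). Its strength therefore lies between I2 and I1.
\item If $\kappa$ is supercompact in a model of $\ZFCm$, then the model is a directed union of set-forcing extensions of an inner model of \ZFC\ in which $\kappa$ is supercompact (theorem~\ref{T.supercompact}). Thus a supercompact cardinal has the same strength with or without power set.
\end{enumerate}
The \emph{reflection principle} is the scheme asserting that every set lies in a transitive set for which a given $\in$-formula is absolute. Over $\ZFCm$ it is equivalent to the $\DC$-scheme, which allows $\omega$ many dependent choices along a definable relation \cite{GHJ}, and it is not provable in $\ZFCm$ \cite{FGK}. It holds in $H_\theta$ for every uncountable regular $\theta$. It also holds in Zarach's unions of Cohen extensions, so it does not restore even $P(\omega)$.

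Let us describe the two difficulties. The first is to find a model of \ZFC\ on which $j$ acts. It is easy to close an inner model $K$ under $j$, and then $V_\kappa^K$ is a set. But $K$ might have many more subsets of $\kappa_1$ than the model $\bigcup_n j^n(V_\kappa^K)$ does, and in that case one obtains little beyond measurability. We prevent this with Solovay's lemma \cite{Solovay}, which recovers $j\image\delta$ from the image of a stationary partition of $\delta$. The lemma has been used in a similar way to show that inner models such as HOD absorb large cardinals in \ZFC; see Woodin \cite{Woodin} and Goldberg \cite{Goldberg}. This suffices for (2) and (3).

The second difficulty is that $j$ need not be elementary on $K$, and witnesses for second-order statements about $V_\lambda^K$ may code new reals. We therefore work with all the $\omega$-sequences from $V_\lambda^K$ that exist in $V$. They do not form a model of set theory, but Martin's square roots and Laver's inverse limits \cite{Laver97} can be adapted to them, and these reflect the embedding to some $\gamma<\lambda$. There the sequences are captured by a small forcing, of the kind used by Vop\v enka and Bukovsk\'y \cite{Bukovsky}. To pass the embedding to the forcing extension, we need more than preservation of formulas. The key observation is that $j$ preserves back-and-forth types (lemma~\ref{L.good}), and that this property survives the evaluation of names by a generic filter.

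\section{Recovering models of \ZFC\ from an embedding}

We work in $\ZFCm$. Any class named in a hypothesis is allowed in the separation and collection schemes, and elementarity is understood as a scheme for $\in$-formulas. Collection and the well-ordering principle let us choose witnesses for any set-indexed family of existential statements. Consequently, the usual proofs show that successor cardinals are regular, that Fodor's lemma holds, and that for every uncountable regular $\delta$ the set $\{\alpha<\delta\mid{\rm cf}(\alpha)=\omega\}$ splits into $\delta$ many stationary sets (see \cite[chapter 8]{Jech}). Every set is coded by a set of ordinals, and so a nontrivial embedding has a critical point.

\subsection{Solovay sequences}

Suppose that $i:V\to M$ is elementary, with $M$ a transitive class, and that $\kappa$ is its critical point. As usual, $\kappa$ is an uncountable regular limit cardinal, $i$ fixes every set of hereditary size less than $\kappa$, and $i$ is continuous at ordinals of cofinality $\omega$. Although the subsets of an ordinal below $\kappa$ may form a proper class, this class is small in the following sense.

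\begin{lemma}\label{L.small}
If $\alpha<\kappa$, then there is no injective $\kappa$-sequence of subsets of $\alpha$.
\end{lemma}

\begin{proof}
Suppose that $f$ is one, and let $r=i(f)(\kappa)$. Since $r\of\alpha$, we have $i(r)=r$. So $i(r)\in\ran i(f)$, and hence $r=f(\xi)$ for some $\xi<\kappa$. Then $i(f)(\xi)=r=i(f)(\kappa)$, contradicting the injectivity of $i(f)$.
\end{proof}

Let $\delta$ be an uncountable regular cardinal and $\langle S_\xi\mid\xi<\delta\rangle$ a partition of the ordinals below $\delta$ of cofinality $\omega$ into stationary sets. For $\nu<\delta$ of uncountable cofinality let
$$\sigma(\nu)=\{\xi<\nu\mid S_\xi\cap\nu\text{ is stationary in }\nu\},$$
and let $\sigma(\nu)=\emptyset$ for all other $\nu<\delta$. We call a function $\sigma$ obtained in this way a \emph{Solovay sequence} for $\delta$. We include the proof of Solovay's lemma to show that it uses no power sets.

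\begin{lemma}[Solovay]\label{L.Solovay}
Suppose that $\kappa\leq\delta<i(\kappa)$, that $M$ is closed under $\delta$-sequences, and that $\sigma$ is a Solovay sequence for $\delta$. Then $i(\sigma)(\sup i\image\delta)=i\image\delta$.
\end{lemma}

\begin{proof}
Let $\nu=\sup i\image\delta$. In $M$, the ordinal $\nu$ has cofinality $\delta$ and $i(\delta)$ is a regular cardinal above $\delta$, so $\nu<i(\delta)$. Let $\langle S'_\xi\mid\xi<i(\delta)\rangle$ be the image of the partition.

Suppose that $\zeta<\delta$ and $C\in M$ is club in $\nu$. There are club many $\alpha<\delta$ such that $C$ is unbounded in $\sup i\image\alpha$. For such an $\alpha$ in $S_\zeta$, the ordinal $i(\alpha)=\sup i\image\alpha$ lies in $C\cap S'_{i(\zeta)}$. Thus $i(\zeta)\in i(\sigma)(\nu)$.

Conversely, suppose that $\xi\in i(\sigma)(\nu)$. The limit points of $i\image\delta$ form a club in $\nu$ belonging to $M$, so one of them, say $\eta$, lies in $S'_\xi$. Since $\eta$ has cofinality $\omega$, we have $\eta=i(\alpha)$ for some $\alpha<\delta$ of cofinality $\omega$. If $\alpha\in S_\zeta$, then $\eta\in S'_{i(\zeta)}$, and so $\xi=i(\zeta)$.
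\end{proof}

\begin{lemma}\label{L.absorb}
Assume the hypotheses of lemma~\ref{L.Solovay}. Let $K$ be a transitive class model of $\ZFCm$ with $\sigma\in K$, and let $Q$ be a set containing all the bounded subsets of $\kappa$ that lie in $K$.
\begin{enumerate}
\item Every subset of $\delta$ in $K$ belongs to $i(Q)$.
\item Every countable subset of $\delta$ in $V$ is contained in some $\sigma(\nu)$ of order type less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $X\of\delta$ be in $K$, and let $g(\nu)$ be the image of $X\cap\sigma(\nu)$ under the transitive collapse of $\sigma(\nu)$. Then $g(\nu)\in K$, so $g(\nu)\in Q$ whenever $\ot\sigma(\nu)<\kappa$. Apply $i$ to this last statement and take $\nu=\sup i\image\delta$. The set $i(\sigma)(\nu)=i\image\delta$ has order type $\delta<i(\kappa)$, and its collapse sends $i(X)\cap i\image\delta$ onto $X$. Hence $X=i(g)(\nu)\in i(Q)$.

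For (2), if $a\of\delta$ is countable, then $i(a)=i\image a$ is contained in $i\image\delta$, which is a value of $i(\sigma)$ of order type less than $i(\kappa)$. Now use elementarity.
\end{proof}

\subsection{An inner model closed under the embeddings}\label{S.K}

Consider the infinitary propositional formulas built from variables $v_\xi$, for $\xi\in\Ord$, by negation and by conjunction and disjunction over sets. A set of ordinals $y$ gives a truth assignment, making $v_\xi$ true when $\xi\in y$. Let ${\rm Sat}$ be the class of formulas satisfied by some $y$ in $V$.

Suppose that we are given a set $z$ and a nonempty family of embeddings $i_a:V\to M_a$ with critical point $\kappa$, indexed by ordinals and presented as a single class. Let $A$ be the disjoint union of three predicates: a set of ordinals coding $z$, the class ${\rm Sat}$, and the class
$$\{\langle a,\beta,y\rangle\mid y\text{ is a set of ordinals and }\beta\in i_a(y)\}.$$
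Let $K=L[A]$. The usual reflection argument along the hierarchy $L_\alpha[A]$ shows that $K$ satisfies $\ZFCm$, with $A\cap K$ allowed in the schemes. It has a definable set-like well-ordering, and $z\in K$.

\begin{lemma}\label{L.K}
The model $K$ has the following properties.
\begin{enumerate}
\item If $x\in K$, then $i_a(x)$ and $i_a\restrict x$ are in $K$, and $i_a\restrict K$ is definable over $\langle K,\in,A\cap K\rangle$.
\item The cardinal $\kappa$ is inaccessible in $K$. The class $V_\kappa^K$ is an element of $K$ of size $\kappa$, and it satisfies \ZFC.
\item Suppose that $\theta>\alpha$ is an uncountable regular cardinal, that there is no injective $\theta$-sequence of subsets of $\alpha$, and that $H_\theta^K$ is a set. Then there is a forcing notion $\B\of H_\theta^K$ in $K$ such that for every $y\of\alpha$ in $V$ there is in $V$ a $K$-generic $G\of\B$ with $y=\{\xi<\alpha\mid v_\xi\in G\}$.
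\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y\in K$ is a set of ordinals, then $i_a(y)$ can be read from $A$. Any $x\in K$ is coded by such a $y$, and then $i_a(y)$ codes $i_a(x)$. So $i_a(x)\in K$, and this description defines $i_a\restrict K$. Replacement in $K$ gives $i_a\restrict x\in K$.

(2) For $\alpha<\kappa$, lemma~\ref{L.small} shows that the well-ordering of $K$ lists the subsets of $\alpha$ in $K$ in order type less than $\kappa$. Since $\kappa$ is regular, it follows by induction that $V_\alpha^K$ exists and has size less than $\kappa$ in $K$ for each $\alpha<\kappa$.

(3) Let $\B$ consist of the formulas in ${\rm Sat}\cap H_\theta^K$ whose variables have indices below $\alpha$, with $\varphi\leq\psi$ when $\varphi\wedge\neg\psi\notin{\rm Sat}$. This preorder belongs to $K$. For $y\of\alpha$, the set $G$ of conditions satisfied by $y$ is a filter. Let $D\in K$ be a maximal antichain. By collection we may choose for each $\varphi\in D$ a subset of $\alpha$ satisfying it. These subsets are distinct, so $D$ has size less than $\theta$, in $V$ and therefore in $K$. Hence $\neg\bigvee D\in H_\theta^K$. This formula is unsatisfiable, for otherwise it would be a condition incompatible with every member of $D$. So $y$ satisfies a member of $D$.
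\end{proof}

\subsection{A supercompact cardinal}

In $\ZFCm$ a measure on the subsets of a set may be a proper class, so we use the embedding definition of supercompactness. We say that $\kappa$ is \emph{supercompact} if we are given a class of elementary embeddings $j_\delta:V\to M_\delta$, one for each ordinal $\delta\geq\kappa$, such that $j_\delta$ has critical point $\kappa$, $j_\delta(\kappa)>\delta$, and $M_\delta$ is a transitive class closed under $\delta$-sequences.

\begin{theorem}\label{T.supercompact}
Suppose that $\ZFCm$ holds and $\kappa$ is supercompact. Then there is an inner model $K\models\ZFC$ in which $\kappa$ is supercompact, such that every set belongs to a set-forcing extension $K[G]\of V$. In particular, the existence of a supercompact cardinal has the same consistency strength over $\ZFCm$ as over \ZFC.
\end{theorem}

\begin{proof}
Since $M_\delta$ contains every subset of $\delta$ and has a cardinal above $\delta$, the cardinal $\delta^+$ exists. So the regular cardinals are unbounded. Choose a function $f$ assigning a Solovay sequence to each uncountable regular cardinal below $\kappa$. Build $K$ from the embeddings $j_\delta$ and $z=f$, and let $Q=V_\kappa^K$.

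Fix a regular $\delta\geq\kappa$. The function $\sigma=j_\delta(f)(\delta)$ lies in $K$. It is a Solovay sequence for $\delta$ in $M_\delta$, and hence in $V$, since the two models have the same subsets of $\delta$. By lemma~\ref{L.absorb}, all subsets of $\delta$ in $K$ belong to the set $j_\delta(Q)$. Thus $K$ satisfies the power set axiom. Let $Z=P_\kappa(\delta)^K$. This set contains each $\sigma(\nu)$ of order type less than $\kappa$, so $j_\delta\image\delta\in j_\delta(Z)$ by lemma~\ref{L.Solovay}. Therefore
$$\{Y\in P(Z)^K\mid j_\delta\image\delta\in j_\delta(Y)\}$$
is a normal fine $\kappa$-complete measure on $P(Z)^K$, and it belongs to $K$ by lemma~\ref{L.K}(1). So $\kappa$ is supercompact in $K$.

Next let $g$ be an injective sequence of subsets of $\delta$, and build $K'$ from the same embeddings and $z=\langle f,g\rangle$. Lemma~\ref{L.absorb} gives $\ran g\of j_\delta(V_\kappa^{K'})$, a set of size at most $j_\delta(\kappa)$. So lemma~\ref{L.K}(3) applies to $K$ with $\alpha=\delta$ and $\theta=j_\delta(\kappa)^+$. Thus every set of ordinals, and hence every set, lies in a set-forcing extension of $K$ contained in $V$.

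For the other half of the equiconsistency, add a global well-ordering to a countable model of \ZFC\ with a supercompact cardinal, without adding sets, and use it to select the measures.
\end{proof}

The extensions $K[G]$ form a directed family, since any two of the filters lie together in a third extension. So unions of forcing extensions, which supply the examples in \cite{Zarach} and \cite{GHJ}, are the only examples once a supercompact cardinal is present.

\subsection{A model of \ZFC\ fixed by a Reinhardt embedding}

For the rest of this section we assume $\ZFCj$. The finite iterates $j^n$ are uniformly definable, and each is elementary with critical point $\kappa$. Each $\kappa_n$ is regular, and $j(\lambda)=\lambda$. For a transitive set $P$, we write $P_\alpha$ for the set of its elements of rank less than $\alpha$.

\begin{theorem}\label{T.P}
For every set $z$ there is a transitive class $K\models\ZFCm$ containing $z$ and all ordinals, such that $P=V_\lambda^K$ is a set and the following hold.
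\begin{enumerate}
\item $P\models\ZFC$ and $j(P)=P$.
\item Both $P$ and $e=j\restrict P$ belong to $K$. In particular, $e\restrict P_\alpha\in P$ for all $\alpha<\lambda$.
\item If $\alpha<\lambda$, then every $s:\omega\to P_\alpha$ in $V$ has the form $t\circ r$, where $t\in P$ is injective and $r:\omega\to\kappa$.
\item There is a forcing notion $\B\in P_{\kappa_1}$ such that every $y\of\kappa$ in $V$ belongs to $P[G]$ for some $P$-generic $G\of\B$ in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ be a Solovay sequence for $\kappa$, and build $K$ as in \S\ref{S.K} from the embedding $j$ and the pair $\langle z,\sigma\rangle$. Let $Q=V_\kappa^K$ and $P=\bigcup_n j^n(Q)$. By lemma~\ref{L.K}(1), both $P$ and $j\restrict P$ belong to $K$. Since $j$ fixes $Q$ pointwise, $Q\prec j(Q)$, and so $j^n(Q)\prec j^{n+1}(Q)$ for all $n$. Thus $P$ is a transitive model of \ZFC\ of height $\lambda$, and $j(P)=\bigcup_n j^{n+1}(Q)=P$.

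For each $m$, the function $j^m(\sigma)$ lies in $K$ and is a Solovay sequence for $\kappa_m$. Apply lemma~\ref{L.absorb} with $\delta=\kappa_m$, $i=j^{m+1}$ and $M=V$. It shows that every subset of $\kappa_m$ in $K$ belongs to $j^{m+1}(Q)$. So every bounded subset of $\lambda$ in $K$ is in $P$. Each $P_\alpha$ is in bijection with an ordinal in $P$, and hence $V_\alpha^K=P_\alpha$ by induction on $\alpha\leq\lambda$. This proves (1) and (2).

For (3), fix in $P$ a bijection between $P_\alpha$ and an ordinal below some $\kappa_m$. By lemma~\ref{L.absorb}(2), the range of $s$ is contained in a set in $P$ that has size less than $\kappa$ in $P$. Let $t\in P$ enumerate that set injectively in order type less than $\kappa$.

For (4), let $h(\alpha)$ be the least length for which there is no injective sequence of subsets of $\alpha$. If $\alpha<\kappa$, then $h(\alpha)\leq\kappa$ by lemma~\ref{L.small}, and $j$ fixes $h(\alpha)$, so $h(\alpha)<\kappa$. By elementarity, $h(\kappa)<\kappa_1$. Since $\kappa_1$ is a limit cardinal, there is a regular $\theta<\kappa_1$ above both $\kappa$ and $h(\kappa)$. Apply lemma~\ref{L.K}(3) with $\alpha=\kappa$.
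\end{proof}

\subsection{An inner model of I2}

The map $e$ is a nontrivial elementary embedding of $V_\lambda^K$ into itself. To place it in a model of full \ZFC, we must supply power sets above $\lambda$. We do this with Woodin's stationary-splitting proof of Kunen's theorem (see \cite[\S23]{Kanamori}), applied first to a cardinal and then to the class of ordinals. The first application is already in \cite{Matthews}.

\begin{lemma}\label{L.LB}
For every $B\of\lambda$, the model $L[B]$ satisfies \ZFC.
\end{lemma}

\begin{proof}
First, $\lambda$ is the largest cardinal. Otherwise there is $h:\lambda^+\to\kappa$ such that each fiber contains stationarily many ordinals of cofinality $\omega$. Since $j(\lambda^+)=\lambda^+$, there is then some $\theta<\lambda^+$ of cofinality $\omega$, closed under $j$, with $j(h)(\theta)=\kappa$. But $j(\theta)=\theta$, so $j(h)(\theta)=j(h(\theta))<\kappa$.

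The model $L[B]$ satisfies $\ZFCm$. By condensation, it satisfies the power set axiom provided that it has no largest cardinal. Suppose that it has one. By enlarging $B$, we may assume that every ordinal has size at most $\lambda$ in $L[B]$. Apply theorem~\ref{T.P} with $z=B$. Each ordinal $\alpha$ is the order type of a well-ordering $R\in L[B]$ of a subset of $\lambda$. The sets $R\cap(\kappa_n\times\kappa_n)$ lie in $P$, and $j(\alpha)$ is the order type of $\bigcup_n e(R\cap(\kappa_n\times\kappa_n))$. Thus $j\restrict\Ord$ is $\Sigma_1$-definable from set parameters in the language $\{\in\}$.

Call a definable class \emph{positive} if, for every total function $F:\Ord\to\Ord$ that is $\Sigma_1$-definable from parameters, it contains an ordinal of cofinality $\omega$ closed under $F$. This is expressed by an $\in$-formula, and every final segment of $\Ord$ is positive. If a positive class is the union of a uniformly definable set-indexed family, then one member of the family is positive. For otherwise we could collect definitions of functions witnessing the failures, and their pointwise supremum would be $\Sigma_1$-definable.

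For $\theta>0$ let $f_\theta$ be the $L[B]$-least surjection of $\lambda$ onto $\theta$. For each $\alpha$ there is $\xi<\lambda$ such that $\{\theta\mid f_\theta(\xi)=\alpha\}$ is positive. Some single $\xi$ works for a proper class of $\alpha$. Using $\kappa$ many of these, we obtain a map $h:\Ord\to\kappa$, defined by an $\in$-formula from a parameter $p$, all of whose fibers are positive. The same formula with parameter $j(p)$ defines a map $h':\Ord\to j(\kappa)$ all of whose fibers are positive. So there is $\theta$ of cofinality $\omega$, closed under $j$, with $h'(\theta)=\kappa$. Once again $j(\theta)=\theta$, and $h'(\theta)=j(h(\theta))<\kappa$, a contradiction.
\end{proof}

\begin{theorem}\label{T.I2}
The theory $\ZFCj$ proves that there is an inner model of $\ZFC+{\rm I}2$.
\end{theorem}

\begin{proof}
Take $K$, $P$ and $e$ from theorem~\ref{T.P}. Since $P$ has size $\lambda$ in $K$, there is $B\of\lambda$ in $K$ coding $P$ and $e$. The model $W=L[B]$ satisfies \ZFC\ by lemma~\ref{L.LB}, and $V_\lambda^W=P$ because $W\of K$. By \cite[proposition 24.2]{Kanamori}, I2 holds if there is a nontrivial elementary $e:V_\lambda\to V_\lambda$ such that $e^+(R)$ is well-founded for every well-founded relation $R$ on $V_\lambda$. If $R$ is such a relation in $W$, then it has a rank function. So $e^+(R)=j(R)$ has a rank function in $V$, and it is therefore well-founded in $W$.
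\end{proof}

\subsection{Back-and-forth types of countable sequences}

We now turn to the higher axioms $E_n$. Fix $P$, $e$ and $\B$ as in theorem~\ref{T.P}, and an infinite ordinal $\mu<\kappa_1$. From here on, $n$ and $d$ denote natural numbers of the metatheory.

For a limit ordinal $\gamma$ with $\mu<\gamma\leq\lambda$, let $A_\gamma$ be the class of all sequences $s:\omega\to P_\gamma$ in $V$. We identify an element of $P_\gamma$ with the corresponding constant sequence. The \emph{basic type} of a tuple $\vec s=\langle s_1,\ldots,s_l\rangle$ of sequences is the complete type in $\langle P,\in\rangle$, with parameters from $P_\mu$, of the indexed family of all the values $s_p(m)$. A relation on tuples is \emph{basic} if it depends only on the basic type. For tuples $\vec s$ from $A_\gamma$ and $\vec s\,'$ from $A_{\gamma'}$, define:
\begin{itemize}
\item $(\gamma,\vec s)\sim_0(\gamma',\vec s\,')$ if $\vec s$ and $\vec s\,'$ have the same basic type;
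\item $(\gamma,\vec s)\sim_{n+1}(\gamma',\vec s\,')$ if for every $t\in A_\gamma$ there is $t'\in A_{\gamma'}$ with $(\gamma,\vec s,t)\sim_n(\gamma',\vec s\,',t')$, and for every $t'\in A_{\gamma'}$ there is such a $t\in A_\gamma$.
\end{itemize}
Each $\sim_n$ is an equivalence relation, defined by an $\in$-formula from $P$ and $\mu$, and $\sim_{n+1}$ refines $\sim_n$. We omit $\gamma$ and $\gamma'$ when both are $\lambda$.

Call a property of tuples \emph{expressible} if it is given by a formula, the same for all $\gamma$, that is built from basic relations using connectives and quantifiers over $A_\gamma$. The usual Ehrenfeucht--Fra\"\i ss\'e induction shows that a property expressed by a formula of quantifier depth at most $n$ is invariant under $\sim_n$. Note that having the same basic type is itself a basic relation of two tuples. Hence the relation $(\gamma,\vec s)\sim_n(\gamma,\vec s\,')$ is expressible.

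We say that $k:P_\gamma\to P_\gamma$ is \emph{$n$-good} if:
\begin{enumerate}
\item[(a)] $k$ is the union of an increasing sequence $c\in A_\gamma$ of functions, called a \emph{code} for $k$;
\item[(b)] $k$ moves an ordinal, and it moves every ordinal between the least one moved, $\crit k$, and $\gamma$;
\item[(c)] $(\gamma,s)\sim_n(\gamma,k\circ s)$ for all $s\in A_\gamma$.
\end{enumerate}
By interleaving sequences, (c) holds for tuples as well. The relation $s'=k\circ s$ is a basic relation of $c$, $s$ and $s'$, since it says that for every $m$ there is $m'$ with $\langle s(m),s'(m)\rangle\in c(m')$. It follows that ``$c$ codes an $n$-good map'' is expressible.

An $n$-good map $k:P\to P$ is elementary and fixes $P_\mu$ pointwise. So, as usual, it fixes $P_{\crit k}$ pointwise, and $\crit k$ is inaccessible in $P$.

\begin{lemma}\label{L.good}
For each $n$, the map $j(e):P\to P$ is $n$-good, with critical point $\kappa_1$.
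\end{lemma}

\begin{proof}
It suffices to show that $e$ is $n$-good for every choice of $\mu<\kappa$. Applying $j$ to that statement, and using $j(P)=P$, gives the result for every $\mu<\kappa_1$.

So let $\mu<\kappa$. Clause (a) follows from theorem~\ref{T.P}(2). Clause (b) holds because $j$ maps $[\kappa_m,\kappa_{m+1})$ into $[\kappa_{m+1},\kappa_{m+2})$. For $s\in A_\lambda$ we have $e\circ s=j(s)$, and we prove by induction on $n$ that $\vec s\sim_n j(\vec s)$ for all tuples $\vec s$.

For $n=0$ this holds because $e$ is elementary and fixes $P_\mu$ pointwise. Assume it for $n$. Given $t$, we have $(\vec s,t)\sim_n(j(\vec s),j(t))$, which is one half of what is required. For the other half, suppose that $t'$ is given, and let $\vec u=(j(\vec s),t')$. By the inductive hypothesis, $\vec u\sim_n j(\vec u)$. So $t'$ witnesses the statement
$$\exists t\in A_\lambda\ \ (j(\vec s),t)\sim_n j(\vec u).$$
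Since $j$ fixes $P$, $\lambda$ and $\mu$, elementarity gives $t\in A_\lambda$ with $(\vec s,t)\sim_n\vec u=(j(\vec s),t')$.
\end{proof}

\subsection{Inverse limits}

The next two lemmas adapt the square root and inverse limit arguments of \cite{Laver97} to the classes $A_\gamma$.

\begin{lemma}\label{L.root}
For each $n$ there is $n^*\geq n$ with the following property. Suppose that $k:P\to P$ is $n^*$-good, that $s,t\in A_\lambda$, and that $\beta<\crit k$. Then there are an $n$-good $\ell:P\to P$ and $t'\in A_\lambda$ such that
$$\beta<\crit\ell<\crit k,\qquad \ell\circ s=k\circ s,\qquad \ell\circ t'=t.$$
\end{lemma}

\begin{proof}
Let $\psi(s,u,t,\beta,\zeta)$ say that there are an $n$-good $\ell$ and a sequence $t'$ with $\beta<\crit\ell<\zeta$, $\ell\circ s=u$ and $\ell\circ t'=t$. This is expressible, by quantifying over codes. Choose $n^*\geq n$ so that it is invariant under $\sim_{n^*}$. The map $k$ itself witnesses
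$$\psi(k\circ s,\ k\circ k\circ s,\ k\circ t,\ k(\beta),\ k(\crit k)),$$
since $k(\beta)=\beta<\crit k<k(\crit k)$. As $k$ is $n^*$-good, $\psi(s,k\circ s,t,\beta,\crit k)$ follows.
\end{proof}

Suppose that $\langle k_i\mid i<\omega\rangle$ is a sequence of $0$-good maps of $P$ whose critical points strictly increase to an ordinal $\gamma<\lambda$. Each $x\in P_\gamma$ is fixed by all but finitely many $k_i$. The \emph{inverse limit} of the sequence is the map $J:P_\gamma\to P$ sending $x$ to the eventual value of $k_0\circ k_1\circ\cdots\circ k_i(x)$.

\begin{lemma}\label{L.limit}
Assume the reflection principle. For each $n$ there is $n^\dagger$ such that, whenever $J:P_\gamma\to P$ is the inverse limit of a sequence of $n^\dagger$-good maps, we have $(\gamma,\vec s)\sim_n(\lambda,J\circ\vec s)$ for all tuples $\vec s$ from $A_\gamma$.
\end{lemma}

\begin{proof}
Let $0^\dagger=0$ and $(n+1)^\dagger=(n^\dagger)^*$. The case $n=0$ holds because, on any finite set, $J$ agrees with a finite composition of the $k_i$.

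Assume the lemma for $n$, and suppose that the $k_i$ are $(n+1)^\dagger$-good. By interleaving, it is enough to consider a single $s\in A_\gamma$. For $t\in A_\gamma$, the inductive hypothesis gives $(\gamma,s,t)\sim_n(\lambda,J\circ s,J\circ t)$.

For the other direction, let $t\in A_\lambda$. Let $J_i$ be the inverse limit of $k_i,k_{i+1},\ldots$, and let $s_i=J_i\circ s$, so that $s_0=J\circ s$ and $s_i=k_i\circ s_{i+1}$. By lemma~\ref{L.root} and the $\DC$-scheme, there are $n^\dagger$-good maps $\ell_i$ and sequences $t_i\in A_\lambda$, with $t_0=t$, such that
$$\ell_i\circ s_{i+1}=s_i,\qquad \ell_i\circ t_{i+1}=t_i,\qquad \crit\ell_i<\crit k_i<\crit\ell_{i+1}.$$
The critical points of the $\ell_i$ also increase to $\gamma$. Let $J':P_\gamma\to P$ be their inverse limit.

Fix $m$. For large $i$, the set $s(m)$ has rank below $\crit\ell_i$, so $s_i(m)=s(m)$ and
$$J'(s(m))=\ell_0\circ\cdots\circ\ell_{i-1}(s_i(m))=s_0(m).$$
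Thus $J'\circ s=J\circ s$. Next, the ranks of the sets $t_i(m)$ are nonincreasing in $i$, so they have an eventual value $\rho$. For large $i$ we have $\ell_i(\rho)=\rho$. By clause (b), $\rho<\crit\ell_i$, and so $t_i(m)=t_{i+1}(m)$. Let $\bar t(m)$ be the eventual value of $t_i(m)$. Then $\bar t\in A_\gamma$, and the same computation as before gives $J'\circ\bar t=t$. The inductive hypothesis, applied to $J'$, now yields $(\gamma,s,\bar t)\sim_n(\lambda,J\circ s,t)$.
\end{proof}

\begin{lemma}\label{L.reflect}
Assume the reflection principle. For each $d$ there are a limit ordinal $\gamma<\kappa_1$ and a $d$-good map $k:P_\gamma\to P_\gamma$, where $\gamma$ is the supremum of an increasing $\omega$-sequence of inaccessible cardinals of $P$ above $\mu$.
\end{lemma}

\begin{proof}
The assertion that there is a $d$-good map is expressible, so it is invariant under $\sim_n$ for some $n$. By lemma~\ref{L.good} it holds at $\lambda$. By lemmas \ref{L.good} and~\ref{L.root}, the critical points of $n^\dagger$-good maps of $P$ are unbounded in $\kappa_1$. Choose an $\omega$-sequence of such maps with increasing critical points between $\mu$ and $\kappa_1$. Their supremum $\gamma$ is less than $\kappa_1$ by regularity. Lemma~\ref{L.limit}, applied to the empty tuple, shows that the assertion holds at $\gamma$.
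\end{proof}

\subsection{Returning to a model of \ZFC}

The map just obtained is good with respect to all sequences in $V$, most of which need not lie in $P$. But since $\gamma<\lambda$, theorem~\ref{T.P}(3) says that these sequences differ from sequences in $P$ only by functions from $\omega$ to $\kappa$. Any set of such functions can be added to $P$ by small forcing.

\begin{theorem}\label{T.En}
For each $n\geq1$, the theory $\ZFCj$ with the reflection principle proves that there is a transitive model of $\ZFC+E_n$.
\end{theorem}

\begin{proof}
Choose $\mu<\kappa_1$ with $\B\in P_\mu$. Let $\upsilon(p,X)$ be a universal $\Sigma^1_n$ formula for the structures $V_\gamma$ with $\gamma>\omega$ a limit, where $p$ ranges over $\omega$. Let $d\geq1$ be at least its quantifier depth, counting quantifiers of both orders. Take $\gamma$ and a $d$-good $k:P_\gamma\to P_\gamma$ from lemma~\ref{L.reflect}. Let $c$ be a code for $k$, and let $\langle\gamma_m\mid m<\omega\rangle$ be a cofinal sequence in $\gamma$ as in that lemma.

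By the reflection principle, there is a transitive set $M$ containing $P$, $c$ and $\langle\gamma_m\mid m<\omega\rangle$, which satisfies a large finite fragment of $\ZFCm$ and the statement that $c$ codes a $d$-good map. Let $S=A_\gamma\cap M$. Basic types are absolute to $M$. Hence:
\begin{quote}
$(*)$ For every tuple $\vec s$ from $S$, the tuples $\vec s$ and $k\circ\vec s$ satisfy the same formulas of depth at most $d$ built from basic relations, with quantifiers ranging over $S$.
\end{quote}
Here any basic relations may be used, whether or not they are definable in $M$, since $(*)$ follows from the back-and-forth property alone.

Every function from $\omega$ to $\kappa$ is bounded, so by lemma~\ref{L.small} at most $\kappa$ many such functions belong to $M$. Let $y\of\kappa$ code a list of them. By theorem~\ref{T.P}(4), there is a $P$-generic $G\of\B$ such that $y$ lies in $N=P[G]$, a transitive model of \ZFC. We claim that $S\of N$. Each $s\in S$ has the form $t\circ r$ as in theorem~\ref{T.P}(3). Since $r=t^{-1}\circ s$ belongs to $M$, it is coded in $y$. So $r$ and $s$ are in $N$. In particular, $k\in N$.

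Regard every $x\in P$ as a $\B$-name, by ignoring the elements that are not pairs with second coordinate in $\B$, and write $x_G$ for its value. Because the $\gamma_m$ are inaccessible in $P$ and above the rank of $\B$, we have $V_\gamma^N=\{x_G\mid x\in P_\gamma\}$. For $s\in S$ let
$$X_s=\bigcup_{m<\omega}s(m)_G.$$
This is a subset of $V_\gamma^N$, and it belongs to $N$ because $s$ does. Conversely, suppose that $X\of V_\gamma^N$ is in $N$, with name $\dot X\in P$. For $\alpha<\gamma$, let
$$g(\alpha)=\{\langle x,b\rangle\in P_\alpha\times\B\mid b\Vdash x\in\dot X\}.$$
Then $g\in P\of M$. So $s=\langle g(\gamma_m)\mid m<\omega\rangle$ lies in $S$, and $X_s=X$.

Thus the second-order structure $\langle V_\gamma^N,V_{\gamma+1}^N,\in\rangle$ is interpreted in $S$, with $s$ representing the element $s(0)_G$ and the subset $X_s$. The atomic relations of this interpretation are basic. For example, $t(0)_G\in X_s$ holds just in case there are $m<\omega$ and $b\in G$ such that $b\Vdash t(0)\in s(m)$ in $P$. Since $\B\in P_\mu$ and $G$ is fixed, this depends only on the basic type of $\langle t,s\rangle$.

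Define $\hat k:V_\gamma^N\to V_\gamma^N$ by $\hat k(x_G)=k(x)_G$. As $k$ preserves types in $P$ over $P_\mu$, it preserves the forcing relation. So $\hat k$ is well defined, it preserves all formulas of $N$, and it agrees with $k$ on ordinals. It belongs to $N$, since $k$ and $G$ do. By $(*)$, any second-order formula of depth at most $d$ that holds over $V_\gamma^N$ of elements $w_1,\ldots,w_l$ and the subset $X_s$ also holds of $\hat k(w_1),\ldots,\hat k(w_l)$ and $X_{k\circ s}$.

Apply this first to the formula $w_1=X\cap w_2$. It gives
$$\hat k(X_s\cap V_\alpha^N)=X_{k\circ s}\cap V_{k(\alpha)}^N\qquad\text{for all }\alpha<\gamma,$$
and so $\hat k^+(X_s)=X_{k\circ s}$. Now apply it to $\upsilon$ and its negation. We find that in $N$, the sets $X$ and $\hat k^+(X)$ satisfy the same $\Sigma^1_n$ formulas over $V_\gamma$, for every $X\of V_\gamma$. This includes the first-order elementarity of $\hat k$. Since $\hat k$ moves an ordinal, it witnesses $E_n$ in $N$.
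\end{proof}

\begin{theorem}\label{T.exact}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFCj$ with the reflection principle.
\item $\ZFCj$ with the reflection principle and the assertion that $V_\lambda$ is a set.
\item $\ZFC+\{E_n\mid n\geq1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theory (2) extends theory (1). If (1) is consistent, then each $\ZFC+E_n$ is consistent by theorem~\ref{T.En}. Since $E_{n+1}$ implies $E_n$, so is (3).

The remaining direction is the standard passage from $V_{\lambda+1}$ to $H_{\lambda^+}$, as in \cite{Matthews}. Work in (3), fix a finite part of (2), and let $k:V_\lambda\to V_\lambda$ witness $E_n$ for a large $n$. By Kunen's theorem, $\lambda$ is the supremum of the critical sequence, so $|V_\lambda|=\lambda$. Each $x\in H_{\lambda^+}$ is coded by a pointed well-founded extensional relation $R$ on a subset of $V_\lambda$, and each $\in$-formula about $H_{\lambda^+}$ translates into a second-order formula about codes. Let $j(x)$ be the set coded by $k^+(R)$. For $n$ large enough, $j$ is well defined, extends $k$, and is elementary for the finitely many formulas required. It is definable in $H_{\lambda^+}$ from the parameter $k$, so separation and collection hold in the language with $j$. Finally, $H_{\lambda^+}$ contains $V_\lambda$, and it satisfies the reflection principle by the L\"owenheim--Skolem theorem.
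\end{proof}

\section{Some final remarks}

The proof of theorem~\ref{T.En} finds $E_n$ in a small forcing extension of $P$. Laver \cite{Laver07} proved that small forcing does not create these axioms. So under the reflection principle, the single model $P$ of theorem~\ref{T.P} satisfies $E_n$ for each $n$.

The reflection principle was used twice: to choose the successive maps $\ell_i$ in lemma~\ref{L.limit}, and to obtain the set $M$ in theorem~\ref{T.En}. We have not been able to eliminate it. For the bare theory $\ZFCj$, our results give the lower bound $\ZFC+{\rm I}2$ and the upper bound $\ZFC+\{E_n\mid n\geq1\}$.

\begin{question*}
Does the consistency of $\ZFCj$ imply that of $\ZFC+E_n$ for every $n$?
\end{question*}

Collection entered at the very beginning, in the construction of a Solovay sequence. That construction chooses a cofinal $\omega$-sequence in each of a set of ordinals, and choices of this kind can fail when only replacement is assumed \cite{GHJ}. We do not know whether a Reinhardt embedding retains rank-into-rank strength over that weaker theory.

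\end{document}
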